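\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Sp}{\mathbb{S}^n_+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Prescribed $Q$- and $T$-curvatures on the hemisphere]{Conformal metrics of the hemisphere with prescribed $Q$- and $T$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformal metrics of the four-dimensional hemisphere with minimal boundary and with prescribed nonnegative $Q$-curvature and boundary $T$-curvature. When both functions are nonconstant, existence was known only under symmetry. We give a general existence criterion, valid also for the corresponding problem in every dimension $n\geq 3$. The two curvatures combine into one function $\Phi$, built from the volume and the area of the constant curvature solutions. If $\nabla\Phi$ has no zeros on the boundary, the solution set is compact and its Leray-Schauder degree is the Brouwer degree of $-\nabla \Phi$. This condition for compactness is sharp.
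\end{abstract}

\maketitle

\section{Introduction}

The Nirenberg problem asks which functions on $\mathbb{S}^2$ are Gaussian curvatures of metrics conformal to the round one. Its difficulty comes from the noncompact conformal group, which produces both obstructions (\cite{KW}) and concentrating solutions. A general existence result was given by Chang and Yang in \cite{CY}, and was later recast as a degree computation in \cite{CGY, Ji}.

On the disk $\D$ one can prescribe two functions, the Gaussian curvature $K$ and the geodesic curvature $h$ of the boundary:
\begin{equation}\label{disk}
\left\{\begin{array}{ll}
-\Delta u = 2Ke^u & \text{in } \D,\\
\partial_\nu u+2=2he^{u/2} & \text{on } \partial\D.
\end{array}\right.
\end{equation}
Symmetric data were treated in \cite{CR}. By \cite{JLMR}, solutions with bounded area and length can concentrate only at boundary critical points of $H+\sqrt{H^2+K}$, where $H$ is the harmonic extension of $h$. Ruiz turned this into an existence theorem.

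\begin{theorem}[\cite{Ruiz}]\label{ruiz}
Let $K\in C^2(\overline\D)$ and $h\in C^2(\partial\D)$ be nonnegative, one of them strictly positive. If the gradient of $H+\sqrt{H^2+K}$ has no zeros on $\partial \D$ and has nonzero Brouwer degree in $\D$, then \eqref{disk} is solvable.
\end{theorem}

In dimension four the role of $(K,h)$ is played by the $Q$-curvature and the $T$-curvature of Chang and Qing (\cite{CQ}). Let $g_0$ be the round metric of the hemisphere $\mathbb{S}^4_+$. The metric $e^{2u}g_0$ has minimal boundary and curvatures $Q$, $T$ if and only if
\begin{equation}\label{four}
\left\{\begin{array}{ll}
\Delta^2u-2\Delta u+6=2Qe^{4u} & \text{in } \mathbb{S}^4_+,\\
-\partial_\nu\Delta u=2Te^{3u},\quad \partial_\nu u=0 & \text{on } \partial\mathbb{S}^4_+,
\end{array}\right.
\end{equation}
where $\nu$ is the outward normal. Equivalently, one may pose the problem on the unit ball.

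Most of the literature deals with one curvature at a time. For the $Q$-curvature of closed spheres see \cite{Br, MS, WX}. On general four-manifolds with boundary, Ndiaye made one curvature constant and the other zero (\cite{N1,N2}), under assumptions that exclude the hemisphere. The case $Q=0$ of \eqref{four} is studied by a flow in \cite{HNSW}. For two nonconstant curvatures, Cruz-Bl\'azquez and DelaTorre found solutions under symmetry assumptions (\cite{CD1}), and more recently obstructions of Kazdan-Warner type (\cite{CD2}). We know of no existence criterion in this case that dispenses with symmetry. Our purpose is to give one.

\medskip

The proof works in any dimension $n\geq3$, so we formulate the problem accordingly. Let $\Sp=\{x\in\Sn:\ x_{n+1}\geq0\}$, and let $\Sigma=\partial\Sp$ be the unit sphere of $\R^n\subset\R^{n+1}$. Functions on $\Sp$ are identified with their even extensions to $\Sn$. Let $P_n$ be the conformally covariant operator of order $n$ of $\Sn$, which multiplies the spherical harmonics of degree $\ell$ by $\lambda_\ell=\ell(\ell+1)\cdots(\ell+n-1)$. We look for even continuous functions $u$ such that, as distributions,
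\begin{equation}\label{P}
P_nu+(n-1)!=2Qe^{nu}+4Te^{(n-1)u}\delta_\Sigma\quad\text{in }\Sn.
\end{equation}
For $n=2m$ this is the weak form of the boundary value problem
\[
\left\{\begin{array}{ll}
P_nu+(n-1)!=2Qe^{nu} & \text{in }\Sp,\\
\partial_\nu(-\Delta)^{m-1}u=2Te^{(n-1)u},\quad \partial_\nu\Delta^ju=0\ \ (0\le j\leq m-2) & \text{on }\Sigma,
\end{array}\right.
\]
whose solutions are smooth up to the boundary if the data are. For $n=4$ it is \eqref{four}. Integrating \eqref{P} gives
\begin{equation}\label{GB}
\int_{\Sp}Qe^{nu}+\int_\Sigma Te^{(n-1)u}=\gamma:=\tfrac14(n-1)!\,|\Sn|.
\end{equation}

We first need the case of constant curvatures. On the disk the solutions are spherical caps, but here we have no formula for them. Put $\mathcal Q=[0,\infty)^2\setminus\{(0,0)\}$.

\begin{theorem}\label{const}
For each $(q,t)\in\mathcal Q$, problem \eqref{P} with $Q=q$, $T=t$ has exactly one $O(n)$-invariant solution $U_{q,t}$. All other solutions are obtained from it by conformal maps of $\Sp$. Moreover, if
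\[
V(q,t)=\int_{\Sp}e^{nU_{q,t}},\qquad A(q,t)=\int_\Sigma e^{(n-1)U_{q,t}},
\]
there is a unique positive $\phi\in C^1(\mathcal Q)$ with $\phi(q,0)=q^{1/n}$ and
\begin{equation}\label{phi}
d\log\phi=\frac1\gamma\Big(\frac{V}{n}\,dq+\frac{A}{n-1}\,dt\Big).
\end{equation}
\end{theorem}

The classification problem for constant curvatures on the ball with minimal boundary has recently been studied by Sun, Wang and Zhang (\cite{SWZ}). We give an independent proof of the statement needed here. For problem \eqref{disk}, where the total curvature is $2\pi$, the recipe \eqref{phi} gives exactly $\phi=t+\sqrt{t^2+q}$.

We call the pair $(Q,T)$ \emph{admissible} if
\[
Q\in C^1(\Sp),\quad T\in C^1(\Sigma),\quad Q\geq0,\quad T\geq0,\quad Q+T>0\text{ on }\Sigma.
\]
Let $H\in C^1(\Sp)$ be an extension of $T$, positive in the interior, with $\partial_\nu H=0$ on $\Sigma$. For instance, $H=|x'|^2T(x'/|x'|)+x_{n+1}^2$, where $x=(x',x_{n+1})$. Define
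\begin{equation}\label{Phi}
\Phi=\phi(Q,H).
\end{equation}
On $\Sigma$ the gradient of $\Phi$ does not depend on the choice of $H$, and $\partial_\nu\Phi$ is a positive multiple of $\partial_\nu Q$. If $\nabla\Phi\neq0$ on $\Sigma$, we write $deg_B(\nabla\Phi,\Sp,0)$ for the degree of the map
\[
\Sigma\to\R^n\setminus\{0\},\qquad p\mapsto\nabla_\Sigma\Phi(p)+\partial_\nu\Phi(p)\,p .
\]
This is the Brouwer degree of $\nabla \Phi$ when $\Sp$ is projected stereographically onto the unit ball. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq3$, let $(Q,T)$ be admissible, and assume that $\nabla\Phi\neq0$ on $\Sigma$. Then the set of solutions of \eqref{P} is compact in $C^1$, and its Leray-Schauder degree is
\[
d(Q,T)=(-1)^n\,deg_B(\nabla\Phi,\Sp,0).
\]
In particular, \eqref{P} is solvable if $deg_B(\nabla\Phi,\Sp,0)\neq0$.
\end{theorem}

For example, if $Q>0$ and $\partial_\nu Q$ has no zeros, then $d(Q,T)=\pm1$, so there is a solution for \emph{every} nonnegative $T\in C^1(\Sigma)$. If $\Phi|_\Sigma$ is a Morse function, the index formula of \cite{Morse} gives
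\begin{equation}\label{morse}
d(Q,T)=1-\sum_{p\in S_+}(-1)^{n-1-ind(p)},
\end{equation}
where $S_+=\{p\in\Sigma:\ \nabla_\Sigma\Phi(p)=0,\ \partial_\nu Q(p)>0\}$ and $ind$ is the Morse index of $\Phi|_\Sigma$. In contrast with Theorem \ref{ruiz}, the dependence on the boundary datum is local.

The hypothesis on $\Phi$ is exactly what is needed for compactness to be stable.

\begin{theorem}\label{sharp}
Let $(Q,T)$ be admissible with $Q>0$. If $\nabla\Phi$ vanishes at some point of $\Sigma$, there are $Q_k\to Q$ in $C^1$ and solutions $u_k$ of \eqref{P} for $(Q_k,T)$ with $\|u_k\|_\infty\to\infty$.
\end{theorem}

When $Q$ is constant, $\nabla\Phi$ always has zeros on $\Sigma$. Second derivatives of $T$ then decide the matter.

\begin{theorem}\label{constQ}
Let $(q,T)$ be admissible, with $q$ constant and $T\in C^2(\Sigma)$. Assume that $|\nabla T|+|\Delta T|>0$ on $\Sigma$. Then the set of solutions of \eqref{P} is compact, and $d(q,T)$ is the degree of the map $p\mapsto\Delta T(p)\,p-\nabla T(p)$ from $\Sigma$ to $\R^n\setminus\{0\}$.
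\end{theorem}

For $q=0$ this is the $Q$-curvature problem on $\mathbb{S}^{n-1}$, where criteria of this kind are known (see \cite{WX,HNSW}). Theorem \ref{constQ} extends the criterion to all $q>0$. Curvatures that change sign are not treated in this paper.

\medskip

The strategy is taken from \cite{Ruiz}. We move the boundary curvature into the interior through a homotopy that keeps $\Phi$ fixed, so that compactness is never lost. A second homotopy brings the remaining curvature close to a constant. There the degree is read from a Lagrange multiplier, which is computed with the Kazdan-Warner identity.

On the disk this scheme rests on explicit bubbles and on the blow-up analysis of \cite{JLMR}, and both have to be replaced. The main point is the uniqueness in Theorem \ref{const}, without which $\Phi$ would not be defined. After reducing to one variable by moving spheres (in the integral form of \cite{CLO,Li}), we take the curvature mass as independent variable, as is customary for interacting gases (\cite{Mc}). In this variable the equation has a comparison principle in every dimension. For the blow-up analysis we normalize the center of mass, as in \cite{CGY}, and prove a direct estimate at the critical threshold of Brezis and Merle (\cite{BM}).

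Section 2 contains the functional setting and the basic estimate. Constant curvatures are studied in Section 3. In Section 4 we locate the blow-up point and perform the two homotopies. Theorem \ref{main} is proved in Section 5, and Theorems \ref{sharp} and \ref{constQ} in Section 6.

\section{Preliminaries}

Unless otherwise stated, in this section $Q$ and $T$ are bounded and nonnegative, and do not both vanish almost everywhere.

\subsection{Integral formulation and functional setting}

For an even function $u$ and a measure $\mu$ on $\Sn$, set
\[
\mu_u=\frac1{2\gamma}\big(Qe^{nu}\,dV+2Te^{(n-1)u}\,dS\big),\qquad
\LL\mu(x)=\int_{\Sn}\log\frac4{|x-y|^2}\,d\mu(y),
\]
where $dS$ is the area measure of $\Sigma$. The Green function of $P_n$ is $\frac1{4\gamma}\log\frac4{|x-y|^2}$ up to an additive constant (see \cite{Be}). Hence \eqref{P} is equivalent to
\begin{equation}\label{int}
\mu_u(\Sn)=1,\qquad u=c+\LL\mu_u\ \text{ for some }c\in\R.
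\end{equation}
Note that $\LL\mu_u\geq0$. Since $n\geq3$, the function $|x-y|^{-3/2}$ is uniformly integrable in $y\in\Sigma$. So $\LL\mu_u$ is bounded in $C^{1,1/2}(\Sn)$ in terms of upper bounds for $Q$, $T$ and $u$.

Let $X$ be the space of even continuous functions on $\Sn$ with zero mean, with the supremum norm. For $u\in X$ there is a unique constant $c(u)$ such that $\mu_{u+c(u)}$ is a probability measure. The mean of $\LL\mu$ is the same number $l_n$ for all probability measures $\mu$. Define
\[
\F_{Q,T}:X\to X,\qquad \F_{Q,T}(u)=u-\LL\mu_{u+c(u)}+l_n .
\]
This is a compact perturbation of the identity, which depends continuously on $(Q,T)$. It vanishes at $u$ if and only if $u+c(u)$ solves \eqref{P}. If its zeros are bounded, we put
\[
d(Q,T)=deg_{LS}(\F_{Q,T},B_R,0)\quad\text{for large }R.
\]
We have $\F_{1,0}(0)=0$, and $\F_{1,0}'(0)$ multiplies the even spherical harmonics of degree $\ell\geq1$ by
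\begin{equation}\label{eig}
1-n!/\lambda_\ell .
\end{equation}
This number is $0$ for $\ell=1$ and positive for $\ell\geq2$.

\subsection{Conformal maps and the Kazdan-Warner identity}

Let $\varphi$ be a conformal map of $\Sn$ that preserves $\Sp$, and write $u_\varphi=u\circ\varphi+\log|d\varphi|$. Recall that
\begin{equation}\label{mob}
|\varphi(x)-\varphi(y)|^2=|d\varphi(x)|\,|d\varphi(y)|\,|x-y|^2 .
\end{equation}
Therefore, if $u$ solves \eqref{int}, then $u_\varphi$ solves it for $(Q\circ\varphi,T\circ\varphi)$, and its measure is the image of $\mu_u$ by $\varphi^{-1}$.

By \emph{coordinates centered at} $p\in\Sigma$ we mean stereographic coordinates $z=(z',z_n)$ from $-p$, in which $p=0$, $\Sp=\{z_n\geq0\}$ and $g_0=4(1+|z|^2)^{-2}|dz|^2$. For $0<\delta\leq1$, let $\varphi_{p,\delta}$ be the map $z\mapsto\delta z$.

A solution is called \emph{balanced} if $\int x\,d\mu_u=0$. For any solution $u$, some $u_{\varphi_{p,\delta}}$ is balanced. This is the argument of Hersch (\cite{He}): the map $(1-\delta)p\mapsto\int\varphi_{p,\delta}^{-1}(x)\,d\mu_u$ takes values in $\R^n$, and it extends continuously to the closed unit ball with boundary values $-p$, so it has a zero.

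For $n=4$, identities of the following type are obtained in \cite{CD2}.

\begin{proposition}\label{KW}
Let $u$ solve \eqref{P}, with $Q\in C^1(\Sp)$ and $T\in C^1(\Sigma)$. If $Y$ is a conformal vector field tangent to $\Sigma$, then
\[
\frac1n\int_{\Sp}Y(Q)e^{nu}+\frac1{n-1}\int_\Sigma Y(T)e^{(n-1)u}=0 .
\]
\end{proposition}

\begin{proof}
Let $\sigma=\frac1n\operatorname{div}Y$, so that the divergence of $Y$ along $\Sigma$ is $(n-1)\sigma$. After an integration by parts, the left hand side equals $-\gamma\int(Y(u)+\sigma)\,d\mu_u$. Differentiating \eqref{mob} along the flow of $Y$ gives $(Y_x+Y_y)\log|x-y|^2=\sigma(x)+\sigma(y)$. By \eqref{int} and symmetrization,
\[
\int Y(u)\,d\mu_u=-\frac12\iint\big(\sigma(x)+\sigma(y)\big)\,d\mu_u\,d\mu_u=-\int\sigma\,d\mu_u. \qedhere
\]
\end{proof}

\subsection{An estimate for balanced solutions}

\begin{proposition}\label{bal}
Assume that $0\leq Q,T\leq\Lambda$ and $\int_{\Sp}Q+\int_\Sigma T\geq1/\Lambda$. Then every balanced solution satisfies $\|u\|_{C^{1,1/2}}\leq C(n,\Lambda)$.
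\end{proposition}

\begin{proof}
Write $\mu=\mu_u$ and $M=\max u=u(x_0)$, and let $c$ be as in \eqref{int}. Since $c\leq u\leq M$ and $\mu$ has mass one, $c\leq C$ and $M\geq-C$. With $m(r)=\mu(\{y: |y-x_0|<r\})$ we have
\begin{equation}\label{M}
M=c+2\int_0^2m(r)\,\frac{dr}r .
\end{equation}
Let $r_0=e^{-M^+}$. For $r\leq r_0$ we have $m(r)\leq C(re^M)^{n-1}$, so the integral over $(0,r_0)$ is bounded. Now define
\[
\e=\int\big(1-(x_0\cdot y)^2\big)\,d\mu(y)\in[0,1].
\]
As $u$ is balanced,
\[
(2-r^2/2)^2\,m(r)\leq\int(1+x_0\cdot y)^2\,d\mu=2-\e .
\]
Hence $m(r)\leq\frac12-\frac\e4+Cr^2$ for $r\leq1$, and \eqref{M} yields $M\leq c+(1-\frac\e2)M^++C$. Since $M^+\leq M+C$,
\begin{equation}\label{key}
\tfrac\e2\,M^+\leq c+C .
\end{equation}
In particular $c\geq-C$, so that $\mu\geq C^{-1}(Q\,dV+T\,dS)$. The measure $Q\,dV+T\,dS$ has mass at least $1/\Lambda$, and gives uniformly small mass to small balls around $\pm x_0$. Thus $\e\geq1/C$, and \eqref{key} gives $M\leq C$. The bound in $C^{1,1/2}$ follows from \eqref{int}.
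\end{proof}

\section{The problem with constant curvatures}

In this section we prove Theorem \ref{const}. We shall use cylindrical coordinates with axis a unit vector $e$:
\[
x=(\tanh\tau)\,e+\frac{\omega}{\cosh\tau},\qquad\tau\in\R,\quad\omega\in\Sn\cap e^\perp .
\]
If $w=u-\log\cosh\tau$, then $e^{2u}g_0=e^{2w}(d\tau^2+d\omega^2)$ and $w=-|\tau|+O(1)$. Moreover,
\[
|x-y|^2=2\,\frac{\cosh(\tau-\tau')-\omega\cdot\omega'}{\cosh\tau\cosh\tau'},
\]
where $(\tau',\omega')$ are the coordinates of $y$. So \eqref{int} becomes
\begin{equation}\label{cyl}
w(\tau,\omega)=c'-\int\log\big(\cosh(\tau-\tau')-\omega\cdot\omega'\big)\,d\mu_u(\tau',\omega').
\end{equation}

\subsection{Symmetry}

\begin{proposition}\label{sym}
If $(Q,T)=(q,t)\in\mathcal Q$, every balanced solution is $O(n)$-invariant.
\end{proposition}

\begin{proof}
Take $e\in\Sigma$ as axis. In terms of the volume and area of the cylinder, $\mu=\mu_u$ has densities proportional to $qe^{nw}$ and, on $\{\omega_{n+1}=0\}$, to $te^{(n-1)w}$. Let $x^\lambda=(2\lambda-\tau,\omega)$, and let $\mu^\lambda$ be the reflected measure. The function $W_\lambda(x)=w(x^\lambda)-w(x)$ is bounded on $C_\lambda=\{\tau>\lambda\}$. By \eqref{cyl},
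\begin{equation}\label{W}
W_\lambda(x)=\int_{C_\lambda}\mathcal K_\lambda(x,y)\,d(\mu^\lambda-\mu)(y),
\end{equation}
where, for $x,y\in C_\lambda$,
\[
0<\mathcal K_\lambda(x,y)=\log\frac{\cosh(\tau+\tau'-2\lambda)-\omega\cdot\omega'}{\cosh(\tau-\tau')-\omega\cdot\omega'}\leq2(\tau'-\lambda)+C+2\log^+\frac1{\operatorname{dist}(x,y)} .
\]
The densities of $\mu$ decay exponentially. So $\mathcal K_\lambda(x,\cdot)$ is bounded in $L^2(C_\lambda,\mu)$, uniformly in $x$ and for $\lambda$ bounded from below.

Let $N_\lambda=\{x\in C_\lambda:\ W_\lambda(x)<0\}$ and $W_\lambda^-=\max\{-W_\lambda,0\}$. Since $\mu-\mu^\lambda\leq nW_\lambda^-\mu$ on $C_\lambda$, \eqref{W} gives
\[
\sup_{C_\lambda} W_\lambda^-\leq C\mu(N_\lambda)^{1/2}\sup_{C_\lambda} W_\lambda^- .
\]
Hence $W_\lambda\geq0$ whenever $\mu(N_\lambda)$ is small, and in particular for large $\lambda$.

Let $\lambda_0$ be the infimum of those $\lambda$ such that $W_{\lambda'}\geq0$ for all $\lambda'\geq\lambda$. It is finite, because $W_\lambda\geq0$ implies $\mu(C_\lambda)\leq1/2$. By continuity $W_{\lambda_0}\geq0$, and by \eqref{W} either $W_{\lambda_0}\equiv0$ or $W_{\lambda_0}>0$ in $C_{\lambda_0}$. In the second case $\mu(N_\lambda)\to0$ as $\lambda\uparrow\lambda_0$, against the definition of $\lambda_0$. So $W_{\lambda_0}\equiv0$, and
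\[
0=2\int x\cdot e\,d\mu=\int\big(\tanh\tau+\tanh(2\lambda_0-\tau)\big)\,d\mu .
\]
The integrand has the sign of $\lambda_0$, hence $\lambda_0=0$. Thus $u$ is invariant under the reflection across $e^\perp$ for every $e\in\Sigma$, and these reflections generate $O(n)$.
\end{proof}

\subsection{Uniqueness}

Now we take $e=e_{n+1}$, so that $\omega\in\Sigma$. The average of the kernel in \eqref{cyl} is
\[
\chi(\tau)=\frac1{|\Sigma|}\int_\Sigma\log(\cosh\tau-\omega_1)\,d\omega .
\]

\begin{lemma}\label{chi}
The function $\chi$ is even and of class $C^1$, and $\chi'$ is bounded. On $(0,\infty)$, $\chi''$ is positive and decreasing.
\end{lemma}

\begin{proof}
Let $f=\log(\cosh\tau-\omega_1)$ and $\omega_1=\cos\vartheta$. For $|\tau|\leq1$ we have $|\partial_\tau f|\leq C/\vartheta$, which is integrable on $\Sigma$ since $n\geq3$. For $|\tau|\geq1$, $\partial_\tau f$ is bounded. This proves the first assertion. From $\Delta_\Sigma\omega_1=-(n-1)\omega_1$ and $|\nabla\omega_1|^2=1-\omega_1^2$ we get, for $\tau\neq0$,
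\[
\partial_\tau^2f+\Delta_\Sigma f=\frac{(n-2)\,\omega_1}{\cosh\tau-\omega_1}.
\]
Averaging, and symmetrizing under $\omega\mapsto-\omega$,
\[
\chi''(\tau)=\frac{n-2}{|\Sigma|}\int_\Sigma\frac{\omega_1^2}{\cosh^2\tau-\omega_1^2}\,d\omega. \qedhere
\]
\end{proof}

For $\tau,\tau'\geq0$ define
\[
\kappa(\tau,\tau')=\tfrac12\big(\chi'(\tau-\tau')+\chi'(\tau+\tau')\big).
\]
By Lemma \ref{chi}, $\kappa$ is strictly increasing in $\tau$ and nonincreasing in $\tau'$, and $\kappa(0,\tau')=0$.

\begin{proposition}\label{uniq}
If $(Q,T)=(q,t)\in\mathcal Q$, there is at most one $O(n)$-invariant solution.
\end{proposition}

\begin{proof}
If $q=0$, then $\mu_u$ is the uniform probability measure of $\Sigma$, and \eqref{int} determines $u$. Assume that $q>0$. The image of $\mu_u$ by $|\tau|$ is the probability measure $\beta\delta_0+\rho(\tau)\,d\tau$ on $[0,\infty)$, where
\begin{equation}\label{br}
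\beta=\frac{|\Sigma|}\gamma\,t\,e^{(n-1)w(0)}<1,\qquad\rho=\frac{|\Sigma|}\gamma\,q\,e^{nw}.
\end{equation}
Define $\Theta:[0,1)\to[0,\infty)$ by $\Theta=0$ on $[0,\beta]$ and $\beta+\int_0^{\Theta(m)}\rho=m$ for $m>\beta$. Since $w=-\tau+O(1)$, we have $\Theta(m)=-\frac1n\log(1-m)+O(1)$.

On $[\beta,1)$ let $R=\rho\circ\Theta=1/\Theta'$. Then $R(m)\to0$ as $m\to1$, and $R'=n\,w'\circ\Theta$. By \eqref{cyl} and the evenness of $\mu_u$,
\begin{equation}\label{R}
R'(m)=-n\int_0^1\kappa\big(\Theta(m),\Theta(m')\big)\,dm',\qquad\beta<m<1 .
\end{equation}
We integrate \eqref{R} over $(\beta,1)$. As $\kappa(0,\cdot)=0$, the integral of the right hand side can be extended to $(0,1)$. As $\chi'$ is odd, the term $\chi'(\Theta(m)-\Theta(m'))$ cancels. Therefore
\begin{equation}\label{rho0}
\rho(0)=R(\beta)=\frac n2\int_0^1\!\!\int_0^1\chi'\big(\Theta(m)+\Theta(m')\big)\,dm\,dm' .
\end{equation}

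Consider two solutions, labelled so that $\beta_1\leq\beta_2$. We claim that $Z=\Theta_2-\Theta_1\leq0$. The function $Z$ is bounded, and $Z\leq0$ on $[0,\beta_2]$. Hence no boundary terms appear in
\begin{equation}\label{pos}
\int_{\beta_2}^1(R_2-R_1)'Z^+=-\int_{\beta_2}^1(R_2-R_1)(Z^+)'=\int_{\{Z>0\}}\frac{(R_1-R_2)^2}{R_1R_2}\geq0 .
\end{equation}
Put $D(m,m')=\kappa(\Theta_2(m),\Theta_2(m'))-\kappa(\Theta_1(m),\Theta_1(m'))$. By \eqref{R}, the left hand side of \eqref{pos} equals $-\frac n2\int_0^1\!\int_0^1 J$, where
\[
J(m,m')=D(m,m')Z^+(m)+D(m',m)Z^+(m').
\]
Let us examine the sign of this symmetric function. If $Z(m)\leq 0$ and $Z(m')\leq0$, then $J=0$. If $Z(m)>0\geq Z(m')$, then $J=D(m,m')Z(m)>0$ by the monotonicity of $\kappa$. If both values are positive, then
\[
2J=d_-\big(Z(m)-Z(m')\big)+d_+\big(Z(m)+Z(m')\big),
\]
where $d_\pm=\chi'(\Theta_2(m)\pm\Theta_2(m'))-\chi'(\Theta_1(m)\pm\Theta_1(m'))$. Since $\chi'$ is strictly increasing, $d_\pm$ has the sign of $Z(m)\pm Z(m')$, and again $J>0$. So \eqref{pos} forces $Z^+\equiv0$, as claimed.

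By \eqref{rho0} we deduce that $\rho_2(0)\leq\rho_1(0)$. By \eqref{br} this gives $w_2(0)\leq w_1(0)$, and then $\beta_2\leq\beta_1$. So $\beta_1=\beta_2$, and the claim also applies with the indices exchanged. Thus $\Theta_1=\Theta_2$, $\rho_1=\rho_2$ and $w_1=w_2$.
\end{proof}

\subsection{Proof of Theorem \ref{const}}

Invariant solutions are balanced. So by Propositions \ref{sym} and \ref{uniq} there is at most one balanced solution, and every solution is conformally equivalent to it.

For existence, restrict $\F$ to the $O(n)$-invariant functions of $X$, and join $(q,t)$ to $(1,0)$ by a segment. By Proposition \ref{bal} the zeros are uniformly bounded along this homotopy. For $(1,0)$ the only zero is $0$. It has index $1$ by \eqref{eig}, since no linear function in $X$ is invariant, apart from $0$. Hence $U_{q,t}$ exists. By Proposition \ref{bal} and uniqueness it depends continuously on $(q,t)$, and so do $V$ and $A$.

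It remains to construct $\phi$. Call $\alpha$ the right hand side of \eqref{phi}. The formula
\[
(q,t)=\big(\lambda^n(1-\sigma),\lambda^{n-1}\sigma\big),\qquad\lambda>0,\quad\sigma\in[0,1],
\]
defines smooth coordinates on $\mathcal Q$. By uniqueness, $U_{\lambda^nq,\lambda^{n-1}t}=U_{q,t}-\log\lambda$, so $\alpha$ is invariant under dilations in $\lambda$. By \eqref{GB}, $\alpha(\lambda\partial_\lambda)=(qV+tA)/\gamma=1$. Hence $\alpha=d\log\lambda+a(\sigma)\,d\sigma$ with $a$ continuous, and we take $\phi=\lambda\exp\int_0^\sigma a$. \qed

\medskip

Observe that both partial derivatives of $\phi$ are positive on $\mathcal Q$, and that $\phi$ extends continuously by $\phi(0,0)=0$.

\section{Blow-up analysis, and simplification of the problem}

\subsection{The blow-up point}

\begin{proposition}\label{profile}
Let $(Q_k,T_k)\to(Q,T)$ in $C^1$, all these pairs being admissible. Let $u_k$ be corresponding solutions with $\|u_k\|_\infty\to\infty$. Up to a subsequence, there are $p_k\to p$ in $\Sigma$ and $\delta_k\to0$ such that
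\begin{equation}\label{conv}
v_k:=(u_k)_{\varphi_{p_k,\delta_k}}\to U_{Q(p),T(p)}\quad\text{uniformly on }\Sn .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\varphi_k=\varphi_{p_k,\delta_k}$ so that $v_k$ is balanced, and assume that $p_k\to p$, $\delta_k\to\delta\in[0,1]$. The data $(Q_k\circ\varphi_k,T_k\circ\varphi_k)$ are uniformly bounded. If $\delta>0$ they converge to $(Q,T)\circ\varphi_{p,\delta}$. If $\delta=0$ they converge to the constants $(Q(p),T(p))\in\mathcal Q$ at every point except $-p$. In both cases Proposition \ref{bal} applies, so $v_k$ is bounded in $C^{1,1/2}$. Since $u_k$ is unbounded, $\delta=0$. By dominated convergence in \eqref{int}, any limit of $v_k$ is a balanced solution for $(Q(p),T(p))$. We conclude by Propositions \ref{sym} and \ref{uniq}.
\end{proof}

In the next lemma $z$ denotes coordinates centered at $p_k$, chosen so that they converge to coordinates centered at $p$. The fields $\partial_j=\partial/\partial z_j$, $j<n$, and $z\cdot\nabla$ are conformal and tangent to $\Sigma$.

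\begin{lemma}\label{moments}
Assume that $p_k\to p$, $\delta_k\to0$ and \eqref{conv} holds. Let $f_k\to f$ in $C^1(\Sp)$ and $g_k\to g$ in $C^1(\Sigma)$, and set
\[
I_k(Y)=\frac1n\int_{\Sp}Y(f_k)e^{nu_k}+\frac1{n-1}\int_\Sigma Y(g_k)e^{(n-1)u_k}.
\]
Then, with $V$, $A$ evaluated at $(Q(p),T(p))$ and for some $c_*>0$,
\[
I_k(\partial_j)\to\frac Vn\,\partial_jf(p)+\frac A{n-1}\,\partial_jg(p)\quad(j<n),\qquad
\frac{I_k(z\cdot\nabla)}{\delta_k}\to-c_*\,\partial_\nu f(p).
\]
\end{lemma}

\begin{proof}
Let $w_k=v_k+\log\frac2{1+|z|^2}$. Then $e^{w_k}\leq C(1+|z|^2)^{-1}$, and $w_k$ converges to a function $w$ which is even in $z'$. Changing variables,
\[
I_k(\partial_j)=\frac1n\int_{\R^n_+}\partial_jf_k(\delta_kz)\,e^{nw_k}+\frac1{n-1}\int_{\R^{n-1}}\partial_jg_k(\delta_kz')\,e^{(n-1)w_k},
\]
\[
\frac{I_k(z\cdot\nabla)}{\delta_k}=\frac1n\int_{\R^n_+}z\cdot\nabla f_k(\delta_kz)\,e^{nw_k}+\frac1{n-1}\int_{\R^{n-1}}z'\cdot\nabla g_k(\delta_kz')\,e^{(n-1)w_k}.
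\]
The gradients are uniformly bounded. The function $|z'|(1+|z'|^2)^{1-n}$ is integrable on $\R^{n-1}$, because $n\geq3$. So dominated convergence applies to all four integrals. The first moments in $z'$ vanish in the limit, and the second expression tends to $\frac1n\,\partial_{z_n}f(p)\int_{\R^n_+} z_ne^{nw}$. Finally, $\partial_{z_n}f(p)=-2\partial_\nu f(p)$.
\end{proof}

\begin{proposition}\label{location}
In the situation of Proposition \ref{profile}, $\nabla\Phi(p)=0$.
\end{proposition}

\begin{proof}
Take $f_k=Q_k$ and $g_k=T_k$. By Proposition \ref{KW}, $I_k$ vanishes on all the fields above. Hence $\frac Vn\nabla_\Sigma Q(p)+\frac A{n-1}\nabla T(p)=0$ and $\partial_\nu Q(p)=0$. By \eqref{phi}, this means that $\nabla\Phi(p)=0$.
\end{proof}

Together with \eqref{int}, this proves the compactness statement of Theorem \ref{main}.

\subsection{The two homotopies}

Here and in Section 5 we assume the hypotheses of Theorem \ref{main}, and we write $K=\Phi^n>0$.

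\begin{proposition}\label{hom1}
We have $d(Q,T)=d(K,0)$.
\end{proposition}

\begin{proof}
For $s\in[0,1]$ define $Q_s$ by
\[
\phi\big(Q_s(x),sH(x)\big)=\Phi(x).
\]
The function $\phi$ is strictly increasing in each variable, and $\phi(Q,sH)\leq\Phi\leq\phi(K,sH)$. So there is a unique such $Q_s$, and $Q\leq Q_s\leq K$. Moreover $(Q_s,sH)$ takes values in $\mathcal Q$, as $\Phi>0$. Since $\partial_q\phi>0$ on $\mathcal Q$, the implicit function theorem shows that $s\mapsto Q_s$ is continuous into $C^1(\Sp)$. (Near the edges of $\mathcal Q$, apply it to a local $C^1$ extension of $\phi$.)

The pairs $(Q_s,sT)$ are admissible, and they join $(K,0)$ to $(Q,T)$. Since $sH$ extends $sT$ with zero normal derivative, the gradient on $\Sigma$ of the function \eqref{Phi} associated to $(Q_s,sT)$ is $\nabla\Phi$ for every $s$. By Proposition \ref{location} the solutions are bounded uniformly in $s$, and the degree is constant.
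\end{proof}

Now set $K_s=1-s+sK$ and $\F_s=\F_{K_s,0}$.

\begin{proposition}\label{hom2}
There is $R>0$ such that all zeros of $\F_s$ lie in $B_R$, for every $s\in(0,1]$. Hence $d(K,0)=d(K_s,0)$ for all such $s$.
\end{proposition}

\begin{proof}
Otherwise there are $s_k\in(0,1]$, possibly tending to $0$, and unbounded solutions $u_k$ for $(K_{s_k},0)$. Proposition \ref{profile} applies to a subsequence. Dividing the identity of Proposition \ref{KW} by $s_k$, we get $\int_{\Sp}Y(K)e^{nu_k}=0$. Lemma \ref{moments} with $f_k=K$, $g_k=0$ then gives $\nabla K(p)=0$, contrary to our assumption.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to compute $d(K_s,0)$ for small $s>0$.

\medskip

\noindent\emph{Step 1: the case $s=0$.} By Theorem \ref{const}, the zeros of $\F_0$ are the functions
\[
u_a=-\log(1-a\cdot x)+\text{const},\qquad a\in\R^n,\quad|a|<1 .
\]
Indeed, up to a constant $u_a=\log|d\varphi_{p,\delta}^{-1}|$, where $a=|a|p$ and $\delta^2=\frac{1-|a|}{1+|a|}$.

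Let $E=\operatorname{span}\{x_1,\dots,x_n\}\subset X$. Let $\pi$ be the $L^2$ projection onto $E$, and $E^\perp$ its kernel in $X$. The Jacobian matrix of $a\mapsto\pi u_a$ is a positive multiple of $\big(\int_{\Sn}\frac{x_ix_j}{1-a\cdot x}\big)_{i,j}$, which is positive definite. So this map is an orientation preserving diffeomorphism of the unit ball onto an open subset of $E$.

Set $L_a=\F_0'(u_a)$. By \eqref{mob}, $L_a$ is conjugate to $L_0$, so by \eqref{eig} its kernel has dimension $n$. It is therefore spanned by the derivatives $\partial_{a_i}u_a$, and it meets $E^\perp$ only at $0$.

\medskip

\noindent\emph{Step 2: transversality.} Let $u\in X$ be of class $C^1$, and $b=\F_s(u)$. Up to a constant, $u-b$ solves \eqref{P} for the pair $(K_se^{nb},0)$. By Proposition \ref{KW},
\begin{equation}\label{KWb}
\int_{\Sp}\big(s\,Y(K)+nK_s\,Y(b)\big)e^{nu}=0
\end{equation}
for every conformal field $Y$ tangent to $\Sigma$, in particular for $Y=\nabla x_i$, $i\leq n$.

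We claim that $S_a=(I-\pi)L_a:E^\perp\to E^\perp$ is invertible. It is a compact perturbation of the identity, so it suffices to prove injectivity. Let $\psi\in E^\perp$ with $L_a\psi=b\in E$. Then $\psi\in C^1$. Differentiating \eqref{KWb}, with $s=0$, along $u=u_a+\theta\psi$ at $\theta=0$ gives $\int_{\Sp}Y(b)e^{nu_a}=0$. The choice $Y=\nabla b$ shows that $b=0$, and then $\psi=0$ by Step 1.

\medskip

\noindent\emph{Step 3: the reduced vector field.} Define $\Gamma(a)\in\R^n$ by
\[
\Gamma_i(a)=\frac{\int_{\Sp}\nabla x_i\cdot\nabla K\,e^{nu_a}}{\int_{\Sp}e^{nu_a}} .
\]
Let $a=rp$ with $p\in\Sigma$, and let $r\to1$. The measures $e^{nu_a}/\int e^{nu_a}$ concentrate at $p$, so the part of $\Gamma(rp)$ orthogonal to $p$ tends to $\nabla_\Sigma K(p)$. In coordinates centered at $p$ we have $\nabla(p\cdot x)=-z\cdot\nabla$. By Lemma \ref{moments}, $\delta^{-1}\Gamma(rp)\cdot p\to c\,\partial_\nu K(p)$, where $c>0$ depends only on $n$. Both limits are uniform in $p$.

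Multiplying the normal component of a vector field by a positive constant does not change its zeros or its degree. Hence, for $r$ close to $1$, $\Gamma$ does not vanish on $\{|a|=r\}$ and
\begin{equation}\label{Gamma}
deg_B(\Gamma,\{|a|<r\},0)=deg_B(\nabla K,\Sp,0)=deg_B(\nabla\Phi,\Sp,0).
\end{equation}
We fix such an $r$, large enough that $\|u_a\|>R$ for $|a|\geq r$, with $R$ as in Proposition \ref{hom2}.

\medskip

\noindent\emph{Step 4: the Lagrange multiplier.} By Step 1, the set
\[
\mathcal N=\{u_a+\psi:\ |a|<r,\ \psi\in E^\perp,\ \|\psi\|<\e\}
\]
is open in $X$. We fix $\e$ so small that, on $\overline{\mathcal N}$ and for small $s$, the derivative in $\psi$ of $(I-\pi)\F_s(u_a+\psi)$ is at distance at most $\frac12\|S_a^{-1}\|^{-1}$ from $S_a$. For small $s$ the equation $(I-\pi)\F_s(u_a+\psi)=0$ then has exactly one solution $\psi_s(a)$ with $\|\psi\|\leq\e$. It is continuous in $a$, and tends to $0$ as $s\to0$, uniformly for $|a|\leq r$. Write
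\[
u=u_a+\psi_s(a),\qquad\F_s(u)=b_s(a)\cdot x,\quad b_s(a)\in\R^n .
\]
The function $u$ is of class $C^1$, and \eqref{KWb} reads
\[
n\sum_{j=1}^n\Big(\int_{\Sp}K_s\,\nabla x_i\cdot\nabla x_j\,e^{nu}\Big)b_{s,j}(a)=-s\int_{\Sp}\nabla x_i\cdot\nabla K\,e^{nu},\qquad i\leq n .
\]
The matrix on the left is positive definite, so it can be joined to the identity through invertible matrices by a segment. The integrals on the right converge to a positive multiple of $\Gamma(a)$ as $s\to0$, uniformly for $|a|=r$. Hence, for small $s>0$, $b_s$ does not vanish on $\{|a|=r\}$ and
\begin{equation}\label{b}
deg_B(b_s,\{|a|<r\},0)=deg_B(-\Gamma,\{|a|<r\},0).
\end{equation}

\medskip

\noindent\emph{Step 5: conclusion.} By Proposition \ref{hom2}, as $s\to0$ the zeros of $\F_s$ accumulate only at zeros of $\F_0$ in $\overline{B_R}$. So for small $s$ they all lie in $\mathcal N$, and $d(K_s,0)=deg_{LS}(\F_s,\mathcal N,0)$ by excision. We now deform $\F_s(u_a+\psi)$ on $\overline{\mathcal N}$ in three stages.
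\begin{enumerate}
\item Replace its $E$-component linearly by $b_s(a)\cdot x$.
\item Replace its $E^\perp$-component linearly by $S_a(\psi-\psi_s(a))$.
\item Move $S_a$ to $S_0$ through $S_{\theta a}$, $\theta\in[0,1]$, and then linearly to the identity.
\end{enumerate}
All the maps involved are compact perturbations of the identity. At every stage the $E^\perp$-component vanishes only for $\psi=\psi_s(a)$. In (2) this follows from the choice of $\e$, and in (3) from Step 2 and \eqref{eig}. At such points the $E$-component is $b_s(a)\cdot x$, which is not zero for $|a|=r$. So the homotopies are admissible.

We arrive at the map $u_a+\psi\mapsto b_s(a)\cdot x+\psi-\psi_s(a)$. Since $a\mapsto\pi u_a$ preserves the orientation, its degree is the Brouwer degree of $b_s$. By Propositions \ref{hom1} and \ref{hom2}, \eqref{b} and \eqref{Gamma},
\[
d(Q,T)=d(K_s,0)=(-1)^n\,deg_B(\nabla\Phi,\Sp,0). \eqno\qed
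\]

\section{Proof of Theorems \ref{sharp} and \ref{constQ}}

\begin{proof}[Proof of Theorem \ref{sharp}]
If the statement fails, the solutions for $(\tilde Q,T)$ are uniformly bounded for all $\tilde Q$ in some $C^1$ ball $\mathcal B$ around $Q$. Then $d(\tilde Q,T)$ is constant on $\mathcal B$.

Let $p\in\Sigma$ with $\nabla\Phi(p)=0$. We can find smooth functions $\Phi^+$, $\Phi^-$, arbitrarily close to $\Phi$ in $C^1$, with the following properties. They restrict to the same Morse function on $\Sigma$, which has a critical point at $p$. At its other critical points $\partial_\nu\Phi^+=\partial_\nu\Phi^-\neq0$. Finally, $\partial_\nu\Phi^+(p)>0>\partial_\nu\Phi^-(p)$.

Since $Q>0$, the equations $\phi(Q^\pm,H)=\Phi^\pm$ define positive functions $Q^\pm\in\mathcal B$. By Theorem \ref{main} and \eqref{morse}, $d(Q^+,T)-d(Q^-,T)=\pm1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constQ}]
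Take a smooth function $g$ on $\Sn$ such that $g\,\Delta T>0$ at every critical point of $T$. On $\Sp$ put $\zeta=x_{n+1}g$ and
\[
Q_s=q+s\big(\|g\|_\infty+\zeta\big),\qquad s\in[0,1].
\]
The pairs $(Q_s,T)$ are admissible, and $Q_s$ is constant on $\Sigma$. For $s=1$, the tangential and normal parts of $\nabla\Phi$ on $\Sigma$ are positive multiples of $\nabla T$ and $-g$. By Theorem \ref{main}, $d(Q_1,T)$ is the degree of $p\mapsto g(p)p-\nabla T(p)$, which is linearly homotopic to the map in the statement. So it suffices to bound the solutions uniformly in $s$.

Suppose that $u_k$ are unbounded solutions for $(Q_{s_k},T)$. We use the notation of Proposition \ref{profile} and of the proof of Lemma \ref{moments}. By Proposition \ref{location}, $\nabla T(p)=0$, so $g(p)\Delta T(p)>0$. Proposition \ref{KW} gives
\begin{equation}\label{last}
\frac{s_k}n\int_{\Sp}Y(\zeta)e^{nu_k}+\frac1{n-1}\int_\Sigma Y(T)e^{(n-1)u_k}=0 .
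\end{equation}
First take $Y=\partial_j$, $j<n$. Since $\zeta=0$ on $\Sigma$, we have $|\partial_j\zeta(\delta_kz)|\leq C\delta_k|z|$. Also $|\partial_jT(\delta_kz')-\partial_jT(0)|\leq C\delta_k|z'|$. Hence $|\nabla T(p_k)|\leq C\delta_k$.

Now take $Y=z\cdot\nabla$. By Lemma \ref{moments}, the first term of \eqref{last} is $s_k\delta_k(c_*g(p)+o(1))$. The second one is a positive multiple of
\[
\delta_k\int_{\R^{n-1}}z'\cdot\nabla T(0)\,e^{(n-1)w_k}+\delta_k\int_{\R^{n-1}}z'\cdot\big(\nabla T(\delta_kz')-\nabla T(0)\big)e^{(n-1)w_k}.
\]
The first summand is $o(\delta_k^2)$, because the first moment tends to zero. To estimate the other, let
\[
\ell_k=\int_{|z'|<1/\delta_k}\frac{|z'|^2\,dz'}{(1+|z'|^2)^{n-1}} .
\]
This number is bounded away from zero, and it diverges if $n=3$. For fixed $\eta>0$, the region $|z'|>\eta/\delta_k$ contributes $O(\delta_k^{n-1})=o(\delta_k^2\ell_k)$. In the region $|z'|<\eta/\delta_k$ we use Taylor's formula. As $U_{Q(p),T(p)}$ is constant on $\Sigma$, \eqref{conv} gives $e^{w_k}=(c+o(1))(1+|z'|^2)^{-1}$ uniformly on $\R^{n-1}$, with $c>0$. Letting $k\to\infty$ and then $\eta\to0$, we find that \eqref{last} has the form
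\[
s_k\delta_k\big(c_*g(p)+o(1)\big)+\delta_k^2\ell_k\big(c'\Delta T(p)+o(1)\big)=0,\qquad c'>0 .
\]
This is impossible, since $g(p)$ and $\Delta T(p)$ are nonzero and have the same sign.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, Ann. of Math. 138 (1993), 213--242.

\bibitem{Br} S. Brendle, Prescribing a higher order conformal invariant on $S^n$, Comm. Anal. Geom. 11 (2003), 837--858.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CGY} S.Y.A. Chang, M. Gursky, P.C. Yang, The scalar curvature equation on 2- and 3-spheres, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

\bibitem{CQ} S.Y.A. Chang, J. Qing, The zeta functional determinants on manifolds with boundary I. The formula, J. Funct. Anal. 147 (1997), 327--362.

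\bibitem{CY} S.Y.A. Chang, P.C. Yang, Prescribing Gaussian curvature on $S^2$, Acta Math. 159 (1987), 215--259.

\bibitem{CLO} W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CD1} S. Cruz-Bl\'azquez, A. DelaTorre, Conformal metrics on the four-dimensional half sphere with symmetric $Q$ and $T$ curvatures, preprint, 2024.

\bibitem{CD2} S. Cruz-Bl\'azquez, A. DelaTorre, Kazdan-Warner obstructions for a 4th-order boundary problem, arXiv:2603.22464.

\bibitem{CR} S. Cruz-Bl\'azquez, D. Ruiz, Prescribing Gaussian and geodesic curvatures on disks, Adv. Nonlinear Stud. 18 (2018), 453--468.

\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{HNSW} P.T. Ho, C.B. Ndiaye, L. Sun, H. Wang, Prescribed $T$-curvature flow on the four-dimensional unit ball, arXiv:2601.22934.

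\bibitem{JLMR} A. Jevnikar, R. L\'opez-Soriano, M. Medina, D. Ruiz, Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures, arXiv:2004.14680.

\bibitem{Ji} M. Ji, On positive scalar curvature on $S^2$, Calc. Var. Partial Differential Equations 19 (2004), 165--182.

\bibitem{KW} J.L. Kazdan, F.W. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.

\bibitem{Li} Y.Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{MS} A. Malchiodi, M. Struwe, $Q$-curvature flow on $S^4$, J. Differential Geom. 73 (2006), 1--44.

\bibitem{Mc} R.J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem{Morse} M. Morse, Singular points of vector fields under general boundary conditions, Amer. J. Math. 51 (1929), 165--178.

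\bibitem{N1} C.B. Ndiaye, Conformal metrics with constant $Q$-curvature for manifolds with boundary, Comm. Anal. Geom. 16 (2008), 1049--1124.

\bibitem{N2} C.B. Ndiaye, Constant $T$-curvature conformal metrics on 4-manifolds with boundary, Pacific J. Math. 240 (2009), 151--184.

\bibitem{Ruiz} D. Ruiz, Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures, arXiv:2108.12815.

\bibitem{SWZ} L. Sun, H. Wang, S. Zhang, Conformal metrics on the unit ball with constant $Q$-curvature, constant $T$-curvature, and minimal boundary, arXiv:2608.23106.

\bibitem{WX} J. Wei, X. Xu, Prescribing $Q$-curvature problem on $S^n$, J. Funct. Anal. 257 (2009), 1995--2023.

\end{thebibliography}

\end{document}
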